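\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}
\title[Decoupling by differentiation in the exponent]{$\ell^2$ decoupling for the moment curve\\ by differentiation in the exponent}
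\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of the sharp $\ell^2$ decoupling inequality for the moment curve in $\R^k$.
One bilinear estimate and classical interpolation show that the growth exponent $\eta(r)$ of the $L^r$ decoupling constant satisfies $\eta(r)\le (r-k(k+1))\eta'(r)$.
This forces $\eta$ to vanish at the critical exponent.
\end{abstract}
\maketitle

\section{Introduction}
Bourgain, Demeter, and Guth \cite{BDG} established the sharp $\ell^2$ decoupling inequality for the moment curve, and deduced from it the main conjecture in Vinogradov's mean value theorem.
A much shorter proof of their inequality, modelled on Wooley's nested efficient congruencing \cite{Woo}, was found by Guo, Li, Yung, and Zorin-Kranich \cite{GLYZ}.
In this article we show that most of the remaining machinery can be removed by letting the Lebesgue exponent vary.

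Let $k\ge1$, $\Gamma(t):=(t,t^2,\dotsc,t^k)$, and $p_k:=k(k+1)$.
For $\delta\in(0,1]$, we write $\calP(\delta)$ for the set of dyadic subintervals of $[0,1]$ of length $2^{-\lceil\log_2\delta^{-1}\rceil}$.
To a dyadic interval $J$ with midpoint $c_J$ we attach the parallelepiped $\calU_J$ centered at $\Gamma(c_J)$ whose $i$-th side has length $\abs{J}^i$ and direction $\partial^i\Gamma(c_J)$, for $1\le i\le k$.

\begin{definition}
The \emph{decoupling constant} $\Dec_k(\delta)$ is the best constant in the inequality
\[
\norm[\Big]{\sum_{J\in\calP(\delta)}f_J}_{p_k}
\le \Dec_k(\delta)\Bigl(\sum_{J\in\calP(\delta)}\norm{f_J}_{p_k}^2\Bigr)^{1/2},
\]
where $f_J\in L^{p_k}(\R^k)$ are arbitrary functions with $\supp\widehat{f_J}\subseteq\calU_J$.
\end{definition}

\begin{theorem}[\cite{BDG}]\label{thm:main}
Let $k\ge1$ and $\epsilon>0$.
There is $C_{k,\epsilon}<\infty$ such that $\Dec_k(\delta)\le C_{k,\epsilon}\delta^{-\epsilon}$ for all $\delta\in(0,1)$.
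\end{theorem}

We argue by induction on $k$, and the inductive step has two parts.
The first is an estimate for $\int\abs{f}^{p_{k-1}}\abs{g}^2$ when $f$ and $g$ have frequencies on separated arcs of $\Gamma$ (Proposition~\ref{prop:bilinear}).
It follows from decoupling in the first $k-1$ variables and Plancherel's theorem, and the unknown decoupling constant of degree $k$ does not appear in it.
The second part interpolates this estimate with the unknown decoupling inequality.
If $\delta^{-\eta(r)}$ is the growth rate of the $r$-th power of the $L^r$ decoupling constant, then an infinitesimal amount of interpolation gives
\begin{equation}\label{eq:ode}
\eta(r)\le(r-p_{k-1}-2k)\,\eta'(r)
\end{equation}
for almost every $r>p_{k-1}$.
Since $p_{k-1}+2k=p_k$, the theorem follows on letting $r\to p_k$.

The proof in \cite{BDG} rests on multilinear Kakeya type inequalities.
The proof in \cite{GLYZ}, which is the simplest one known to us, replaces them by a three-parameter family of asymmetric bilinear decoupling constants.
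These are estimated using decoupling for general curves with torsion in all degrees $1,\dotsc,k-1$, a generalized Vandermonde determinant, and convolution inequalities for anisotropic weights.
The outcome is a system of $k-1$ functional inequalities, which is then linearized and solved.
None of these steps is needed below.
The inductive hypothesis is applied only in degree $k-1$, and only to the moment curve itself.
Transversality amounts to the mean value theorem for $t\mapsto(t-a)^k$, and a supremum over translations takes the place of the weights.
In exchange, we use the interpolation theorems of Riesz--Thorin and Marcinkiewicz.

Several ingredients are borrowed.
Lemmas~\ref{lem:transversality} and~\ref{lem:lower} are relatives of the cases $l=1$ and $l=k-1$ of the lower degree decoupling lemma in \cite[Section 3.4]{GLYZ}, which descends from \cite[Lemma 7.1]{Woo}; see also \cite{Li,GLY} for $k=2,3$.
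We iterate them in the manner of Pramanik and Seeger \cite{PS}, and pass from bilinear to linear estimates by the argument of Bourgain and Guth \cite{BG}.
The closest precedent for Section~\ref{sec:bootstrap} is the decoupling version of Karatsuba's argument due to Cook, Hughes, Li, Mudgal, Robert, and Yung \cite{CHLMRY}.
It also uses the scales $\delta$ and $\delta^{1/k}$ and a recursion in the Lebesgue exponent, but it moves in steps of size $2k$, has no lower degree input, and gives a non-sharp bound.
The tools in Section~\ref{sec:tools} are standard.
In particular, level set formulations of decoupling go back to Wolff \cite{Wol}, interpolation by means of smooth multipliers is recorded in \cite[Appendix A]{GORYZ}, and restricted weak type interpolation for a weighted operator is used for the parabola in \cite{Par}.
What appears to be new is the derivation of \eqref{eq:ode} from Proposition~\ref{prop:bilinear}.

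\subsection*{Notation}
From now on, all intervals are dyadic subintervals of $[0,1]$, and the scales $\delta,\nu,\sigma,1/K$ belong to $\{1,\frac12,\frac14,\dotsc\}$.
We write $\calP(I,\delta):=\{J\in\calP(\delta):J\subseteq I\}$.
Estimates containing $\epsilon$ hold for every $\epsilon>0$.
Implicit constants may depend on $k$, on $\epsilon$ and the other exponents, and on the parameters $C$ and $K$, but on nothing else.
We fix a Schwartz function $\psi$ on $\R^k$ with $\abs{\psi}\ge1$ on $B(0,1)$ and $\supp\widehat\psi\subseteq B(0,1)$.

\section{Rescaling and interpolation}\label{sec:tools}
For $J=[a,a+\kappa]$, define an affine map $A_J$ of $\R^k$ by
\[
(A_J\xi)_j:=\sum_{i=0}^j\binom ji a^{j-i}\kappa^i\xi_i,\qquad 1\le j\le k,\quad \xi_0:=1.
\]
It is the only affine map with $A_J\Gamma(t)=\Gamma(a+\kappa t)$ for all $t$.
For $C\ge1$, we set
\begin{equation}\label{eq:box}
\Theta_J^C:=A_J\bigl([-C,C]^k\bigr)
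=\Bigl\{\xi:\abs[\Big]{\sum_{i=0}^j\binom ji(-a)^{j-i}\xi_i}\le C\kappa^j\text{ for }1\le j\le k\Bigr\}.
\end{equation}
This box lies within distance $O(\kappa)$ of $\Gamma(a)$.
If $J\subseteq I$, then $A_J=A_IA_{J_I}$, where $J_I$ is the image of $J$ under the increasing affine map of $I$ onto $[0,1]$.
The coefficients defining $(A_{J_I}\xi)_j$ are nonnegative and have sum at most $1$, so $A_{J_I}$ maps $[-C,C]^k$ into itself.
Hence $\Theta_J^C\subseteq\Theta_I^C$.

We call a tuple $f=(f_J)_{J\in\calP(\delta)}$ in $L^2(\R^k)$ \emph{$C$-admissible at scale $\delta$} if $\supp\widehat{f_J}\subseteq\Theta_J^C$ for all $J$.
Such functions are continuous and bounded.
For $\abs I\ge\delta$, $\nu\ge\delta$, and $2\le r\le\infty$, we write
\[
f_I:=\sum_{J\in\calP(I,\delta)}f_J,
\qquad
\norm{f}_{r,\nu}:=\Bigl(\sum_{I\in\calP(\nu)}\norm{f_I}_r^2\Bigr)^{1/2},
\]
and we denote the function $f_{[0,1]}$ also by $f$.
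Since the boxes are nested, $(f_I)_{I\in\calP(\nu)}$ is $C$-admissible at scale $\nu$.
The Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:trivial}
\norm f_r\le\delta^{-1/2}\norm f_{r,\delta},\qquad \norm f_2\lesssim\norm f_{2,\delta}.
\end{equation}

\begin{definition}\label{def:eta}
For $2\le r<\infty$, the \emph{decoupling exponent} $\eta(r)=\eta_k(r)$ is the infimum of all $\beta\ge0$ such that, for every $C\ge1$, we have $\norm f_r^r\lesssim\delta^{-\beta}\norm f_{r,\delta}^r$ for all $\delta$ and all $C$-admissible $f$ at scale $\delta$.
\end{definition}

By \eqref{eq:trivial}, $\eta(r)$ is finite and $\eta(2)=0$.
To prove Theorem~\ref{thm:main}, it suffices to show that
\begin{equation}\label{eq:goal}
\eta_k(p_k)=0.
\end{equation}
Indeed, $A_J^{-1}\calU_J$ is contained in the fixed bounded set $\{\Gamma(\frac12)+\sum_iu_i\partial^i\Gamma(\frac12):\abs{u_i}\le1\}$, so $\calU_J\subseteq\Theta_J^C$ for some $C=C(k)$.
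If $f_J\in L^{p_k}$ and $\supp\widehat{f_J}\subseteq\calU_J$, then the tuple $(f_J\psi(t\,\cdot))_J$ is $2C$-admissible for small $t>0$, and we may let $t\to0$ by dominated convergence.

\begin{lemma}[Affine rescaling]\label{lem:rescale}
Let $f$ be $C$-admissible at scale $\delta\le\nu$, and let $I\in\calP(\nu)$.
After a common modulation and linear change of variables, the functions $f_J$ with $J\in\calP(I,\delta)$ form a $C$-admissible tuple at scale $\delta/\nu$.
Consequently, for $2\le r<\infty$,
\begin{equation}\label{eq:rescale}
\norm f_{r,\nu}^r\lesssim(\nu/\delta)^{\eta(r)+\epsilon}\norm f_{r,\delta}^r.
\end{equation}
\end{lemma}
\begin{proof}
The function $\widehat{f_J}\circ A_I$ is supported in $\Theta_{J_I}^C$, which is the first claim.
For the second, apply Definition~\ref{def:eta} to the rescaled tuple, raise to the power $2/r$, and sum over $I$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interpolation}
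\leavevmode
\begin{enumerate}
\item[(a)] Let $r=\tau r_0+(1-\tau)r_1$, where $r_0,r_1\in[2,\infty)$ and $0<\tau<1$.
Fix $\delta$, an interval $I$ with $\abs I\ge\delta$, and a measurable set $E\subseteq\R^k$.
Suppose that $\int_E\abs{f_I}^{r_i}\le M_i\norm f_{r_i,\delta}^{r_i}$ for $i=0,1$ and all $2C$-admissible $f$ at scale $\delta$.
Then all $C$-admissible $f$ at scale $\delta$ satisfy
\[
\int_E\abs{f_I}^r\lesssim M_0^\tau M_1^{1-\tau}\norm f_{r,\delta}^r.
\]
In particular, $\eta$ is convex.
\item[(b)] Let $2\le r<s<\infty$ and $\beta\ge0$.
Suppose that, for every $C\ge1$, we have
\[
\lambda^s\abs{\{\abs f>\lambda\}}\lesssim\delta^{-\beta}\norm f_{r,\delta}^r\norm f_{\infty,\delta}^{s-r}
\]
for all $\delta$, all $\lambda>0$, and all $C$-admissible $f$ at scale $\delta$.
Then $\eta(s)\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth function $\chi$ that equals $1$ on $[-C,C]^k$ and is supported in $[-2C,2C]^k$, and let $\widehat{\phi_J}:=\chi\circ A_J^{-1}$.
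The norm $\norm{\phi_J}_1$ does not depend on $J$.
Given numbers $w_J\ge0$ with $\sum_{J\in\calP(\delta)}w_J^2=1$, let $\mu$ be the measure on $\calP(\delta)\times\R^k$ that equals $w_J^2\dif x$ on $\{J\}\times\R^k$.
For $F\in L^2(\mu)$, the formula
\[
(TF)_J:=w_J\,\phi_J*F(J,\cdot)
\]
defines a $2C$-admissible tuple.
By Young's and Jensen's inequalities,
\begin{equation}\label{eq:T}
\norm{TF}_{p,\delta}\lesssim\Bigl(\sum_Jw_J^2\norm{F(J,\cdot)}_p^2\Bigr)^{1/2}\le\norm F_{L^p(\mu)},\qquad 2\le p\le\infty.
\end{equation}
Conversely, every $C$-admissible $f$ with $\norm f_{p,\delta}=1$ has the form $TF$ with $\norm F_{L^p(\mu)}=1$: take $w_J=\norm{f_J}_p$ and $F(J,\cdot)=f_J/w_J$, with $0/0:=0$.
Thus it suffices to bound $T$ on $L^p(\mu)$, uniformly in $(w_J)$.

(a) By \eqref{eq:T}, the linear operator $F\mapsto(TF)_I$ has norm $\lesssim M_i^{1/r_i}$ from $L^{r_i}(\mu)$ to $L^{r_i}(E)$.
With $\theta:=\tau r_0/r$, we have $1-\theta=(1-\tau)r_1/r$ and $1/r=\theta/r_0+(1-\theta)/r_1$.
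By the Riesz--Thorin theorem, its norm from $L^r(\mu)$ to $L^r(E)$ is $\lesssim M_0^{\theta/r_0}M_1^{(1-\theta)/r_1}=(M_0^\tau M_1^{1-\tau})^{1/r}$.
The case $E=\R^k$, $I=[0,1]$ shows that $\eta$ is convex.

(b) We use the Marcinkiewicz theorem in its restricted weak type form \cite[Chapter V, Section 3]{SW}: if a linear operator $T$ satisfies
\[
\abs{\{\abs{T\mathbf 1_S}>\lambda\}}\le(M/\lambda)^p\mu(S)\qquad\text{for }p=2\text{ and }p=s,
\]
for all $\lambda>0$ and all sets $S$ of finite measure, then its $L^p$ operator norm is $O_{p,s}(M)$ for $2<p<s$.
In view of \eqref{eq:T}, our $T$ satisfies this condition with $M\lesssim\delta^{-\beta/s}$, by \eqref{eq:trivial} for $p=2$ and by the hypothesis for $p=s$.
Hence $\eta(p)\le\beta p/s$ for $2<p<s$.
Being convex, $\eta$ is continuous at $s$, so $\eta(s)\le\beta$.
\end{proof}

\section{Lower degree decoupling}\label{sec:lower}
In this section we assume that $k\ge2$ and that \eqref{eq:goal} is known in degree $k-1$.
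We abbreviate $q:=p_{k-1}$, and note that $q$ is an even integer.

\begin{proposition}[Bilinear estimate]\label{prop:bilinear}
Let $I_1,I_2\in\calP(1/K)$ with $\dist(I_1,I_2)\ge1/K$.
Suppose that $\nu\le1/K$ and $\delta\le\nu^k\le2^k\delta$.
If $f$ is $C$-admissible at scale $\nu$ and $g$ is $C$-admissible at scale $\delta$, then
\[
\int_{\R^k}\abs{f_{I_1}}^q\abs{g_{I_2}}^2\lesssim\nu^{-\epsilon}\norm f_{q,\nu}^q\norm g_{\infty,\delta}^2.
\]
\end{proposition}

Fix data as in the proposition.
For $I\subseteq I_1$ with $\abs I\ge\nu$, consider the nonnegative continuous function
\[
h_I(y):=\int_{\R^k}\abs{f_I(x+y)}^q\abs{g_{I_2}(x)}^2\dif x.
\]
The integral to be estimated is $h_{I_1}(0)$, and we will bound $\norm{h_{I_1}}_\infty$.

\subsection{Transversality}
The function $\abs{f_I}$ is essentially constant at scale $\abs I^{-k}$ in one direction.
The point of the next lemma is that $h_I$ has this property in all directions.

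\begin{lemma}\label{lem:transversality}
The Fourier transform of $h_I$ is supported in $B(0,O(\abs I^k))$.
Consequently,
\begin{equation}\label{eq:constant}
\norm{h_I}_\infty\lesssim\sup_{z\in\R^k}\int_{\R^k}h_I(z+\abs I^{-k}y)\abs{\psi(y)}^q\dif y.
\end{equation}
\end{lemma}
\begin{proof}
Write $I=[a,a+\kappa]$, and let $\zeta\in\supp\widehat{h_I}$.
Then $\zeta$ lies in the Fourier support of $\abs{f_I}^q$, and $-\zeta$ lies in that of $\abs{g_{I_2}}^2$.
By \eqref{eq:box}, the linear form $\Lambda(\xi):=\sum_{i=1}^k\binom ki(-a)^{k-i}\xi_i$ varies by at most $2C\kappa^k$ on $\Theta_I^C$.
Since $\abs{f_I}^q=(f_I\overline{f_I})^{q/2}$, the first condition gives $\abs{\Lambda(\zeta)}\le qC\kappa^k$.
The second gives $\zeta=\Gamma(t)-\Gamma(t')+O(\delta)$ with $t,t'\in I_2$.
By the mean value theorem, and because $\delta\le\kappa^k$,
\[
K^{1-k}\abs{t-t'}\le\abs{(t-a)^k-(t'-a)^k}=\abs{\Lambda(\Gamma(t)-\Gamma(t'))}\lesssim\kappa^k.
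\]
Therefore $\abs\zeta\lesssim\abs{t-t'}+\delta\lesssim\kappa^k$.

It follows that $H:=h_I(\kappa^{-k}\,\cdot)$ satisfies $H=H*\phi$ for a Schwartz function $\phi$ depending only on $k,C,K$.
Splitting this convolution into integrals over unit balls, we get $\norm H_\infty\lesssim\sup_z\int_{B(z,1)}H$, which implies \eqref{eq:constant}.
\end{proof}

\subsection{Using the inductive hypothesis}
The average in \eqref{eq:constant} is taken over a ball that is large enough for decoupling of degree $k-1$ into intervals of length $\abs I^{k/(k-1)}$.

\begin{lemma}\label{lem:lower}
Let $I\subseteq I_1$, and suppose that $\nu\le\sigma\le\abs I$ and $\abs I^k\le(2\sigma)^{k-1}$.
Then
\[
\norm{h_I}_\infty^{2/q}\lesssim\sigma^{-\epsilon}\sum_{J\in\calP(I,\sigma)}\norm{h_J}_\infty^{2/q}.
\]
\end{lemma}
\begin{proof}
Fix $x,z\in\R^k$, and let $u_J(y):=f_J(x+z+y)\psi(\abs I^ky)$ for $J\in\calP(I,\sigma)$.
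The Fourier support of $u_J$ is within distance $(2\sigma)^{k-1}$ of $\Theta_J^C$.
Hence its points satisfy the inequalities in \eqref{eq:box} for $1\le j\le k-1$, with $C+4^k$ in place of $C$.
These inequalities do not involve $\xi_k$, and they define the box $\Theta_J^{C+4^k}$ in $\R^{k-1}$.
Write $y=(y',y_k)$.
For each fixed $y_k$, the functions $u_J(\cdot,y_k)$, completed by zeros for $J\not\subseteq I$, thus form a $(C+4^k)$-admissible tuple at scale $\sigma$ on $\R^{k-1}$.
Since $\eta_{k-1}(q)=0$,
\[
\Bigl(\int_{\R^{k-1}}\abs[\Big]{\sum_Ju_J}^q\dif y'\Bigr)^{2/q}
\lesssim\sigma^{-\epsilon}\sum_J\Bigl(\int_{\R^{k-1}}\abs{u_J}^q\dif y'\Bigr)^{2/q}.
\]
Take $L^{q/2}$ norms with respect to the measure $\abs{g_{I_2}(x)}^2\dif x\dif y_k$, use the triangle inequality on the right, and dilate $y$ by $\abs I^{-k}$ on both sides.
This gives
\[
\Bigl(\int h_I(z+\abs I^{-k}y)\abs{\psi(y)}^q\dif y\Bigr)^{2/q}
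\lesssim\sigma^{-\epsilon}\sum_J\Bigl(\int h_J(z+\abs I^{-k}y)\abs{\psi(y)}^q\dif y\Bigr)^{2/q}.
\]
The integrals on the right are $\lesssim\norm{h_J}_\infty$, so the claim follows from \eqref{eq:constant}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
Write $K=2^{n_0}$ and $\nu=2^{-N}$, so that $2\le n_0\le N$.
Define $n_{i+1}:=\min(N,\lceil\frac k{k-1}n_i\rceil)$, stopping at the first index $m$ with $n_m=N$.
This sequence grows geometrically until its last step, so $m\lesssim\log N$ and $n_1+\dots+n_m\le(k+1)N$.
We apply Lemma~\ref{lem:lower} with $\abs I=2^{-n_i}$ and $\sigma=2^{-n_{i+1}}$ for $i=0,\dotsc,m-1$.
The total loss is at most $O(1)^m\nu^{-(k+1)\epsilon}$, and $O(1)^m\le N^{O(1)}\lesssim\nu^{-\epsilon}$.
After renaming $\epsilon$, we obtain
\[
\norm{h_{I_1}}_\infty^{2/q}\lesssim\nu^{-\epsilon}\sum_{J\in\calP(I_1,\nu)}\norm{h_J}_\infty^{2/q}.
\]
It remains to show that $\norm{h_J}_\infty\lesssim\norm{f_J}_q^q\norm g_{\infty,\delta}^2$ for $J\in\calP(I_1,\nu)$.
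By \eqref{eq:constant} and a translation in $x$,
\[
\norm{h_J}_\infty\lesssim\sup_z\int\abs{f_J(x+z)}^q
\int\abs[\Big]{\sum_{J'\in\calP(I_2,\delta)}g_{J'}(x-\nu^{-k}y)\psi(y)^{q/2}}^2\dif y\dif x.
\]
As functions of $y$, the summands have Fourier supports within distance $O(1)$ of the points $-\nu^{-k}\Gamma(c_{J'})$, which are $2^{-k}$-separated.
By Plancherel's theorem, the inner integral is $\lesssim\sum_{J'}\norm{g_{J'}}_\infty^2$, as required.
\end{proof}

\section{Bootstrap and differentiation}\label{sec:bootstrap}
We now turn Proposition~\ref{prop:bilinear} into a relation between three values of $\eta=\eta_k$.

\begin{lemma}\label{lem:key}
Let $k\ge2$ and $q=p_{k-1}$, and assume that $\eta_{k-1}(q)=0$.
For all $r>q$ and $0<\tau<1$, we have
\begin{equation}\label{eq:key}
k\,\eta(r+2\tau)\le(1-\tau)\,\eta\Bigl(\frac{r-\tau q}{1-\tau}\Bigr)+(k-1)\,\eta(r).
\end{equation}
\end{lemma}
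\begin{proof}
Set $s:=r+2\tau$ and $r_1:=(r-\tau q)/(1-\tau)$, and denote the right-hand side of \eqref{eq:key} by $k\beta$.
Fix $C\ge1$ and $\epsilon>0$.
Let $\calW(\delta)$ be the best constant such that
\[
\lambda^s\abs{\{\abs f>\lambda\}}\le\calW(\delta)\norm f_{r,\delta}^r\norm f_{\infty,\delta}^{2\tau}
\]
for all $\lambda>0$ and all $C$-admissible $f$ at scale $\delta$.
By \eqref{eq:trivial}, we have $\calW(\delta)\le\delta^{-s/2}$.
By Lemma~\ref{lem:interpolation}(b), it suffices to prove that $\calW(\delta)\lesssim\delta^{-\beta-\epsilon}$.

Choose $K\ge4$ with $K^\epsilon\ge2\cdot4^s$.
Let $\delta\le K^{-k}$, and let $\nu$ be the smallest scale with $\nu^k\ge\delta$, so that $\nu\le1/K$ and $\nu^k\le2^k\delta$.
Fix $f$ and $\lambda$.
We claim that
\begin{equation}\label{eq:broad-narrow}
\{\abs f>\lambda\}\subseteq
\bigcup_{I\in\calP(1/K)}\Bigl\{\abs{f_I}>\frac\lambda4\Bigr\}
\ \cup
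\bigcup_{\substack{I_1,I_2\in\calP(1/K)\\ \dist(I_1,I_2)\ge1/K}}\Bigl\{\min(\abs{f_{I_1}},\abs{f_{I_2}})>\frac\lambda{2K}\Bigr\}.
\end{equation}
Indeed, at a point outside the second union, at most two of the $K$ terms $f_I$ exceed $\lambda/(2K)$ in absolute value, and the other terms contribute at most $\lambda/2$ to $\abs f$.

For the first union, we rescale each $I$ by Lemma~\ref{lem:rescale}.
The Jacobians on the two sides of the inequality defining $\calW$ cancel.
Summing over $I$ and using $r\ge2$, we obtain
\begin{equation}\label{eq:narrow}
\lambda^s\sum_{I\in\calP(1/K)}\abs{\{\abs{f_I}>\lambda/4\}}
\le4^s\,\calW(K\delta)\norm f_{r,\delta}^r\norm f_{\infty,\delta}^{2\tau}.
\end{equation}

For the second union, fix $I_1,I_2$, and let $E:=\{\abs{f_{I_2}}>\lambda/(2K)\}$.
Every $2C$-admissible tuple $u$ at scale $\nu$ satisfies
\[
\int_E\abs{u_{I_1}}^q\lesssim\nu^{-\epsilon}\lambda^{-2}\norm f_{\infty,\delta}^2\norm u_{q,\nu}^q
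\qquad\text{and}\qquad
\int_E\abs{u_{I_1}}^{r_1}\lesssim\nu^{-\eta(r_1)-\epsilon}\norm u_{r_1,\nu}^{r_1}.
\]
The first bound follows from Proposition~\ref{prop:bilinear}, since $\mathbf 1_E\lesssim\lambda^{-2}\abs{f_{I_2}}^2$, and the second from the definition of $\eta$.
As $r=\tau q+(1-\tau)r_1$, we may interpolate these bounds by Lemma~\ref{lem:interpolation}(a), with $E$ held fixed.
We apply the result to $u=(f_J)_{J\in\calP(\nu)}$, and then use \eqref{eq:rescale}:
\[
\int_E\abs{f_{I_1}}^r
\lesssim\lambda^{-2\tau}\norm f_{\infty,\delta}^{2\tau}\,
\nu^{-(1-\tau)\eta(r_1)-\epsilon}\,(\nu/\delta)^{\eta(r)+\epsilon}\norm f_{r,\delta}^r.
\]
Since $\nu\sim\delta^{1/k}$, Chebyshev's inequality yields
\begin{equation}\label{eq:broad}
\lambda^s\abs[\Big]{\Bigl\{\min(\abs{f_{I_1}},\abs{f_{I_2}})>\frac\lambda{2K}\Bigr\}}
\lesssim\delta^{-\beta-\epsilon}\norm f_{r,\delta}^r\norm f_{\infty,\delta}^{2\tau}.
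\end{equation}

Together, \eqref{eq:broad-narrow}, \eqref{eq:narrow}, and \eqref{eq:broad} show that $\calW(\delta)\le4^s\calW(K\delta)+O(\delta^{-\beta-\epsilon})$.
By the choice of $K$, the quantity $V(\delta):=\delta^{\beta+\epsilon}\calW(\delta)$ satisfies $V(\delta)\le\frac12V(K\delta)+O(1)$ for $\delta\le K^{-k}$.
It is finite at the finitely many larger scales, and hence bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:goal} by induction on $k$.
For $k=1$ it is contained in \eqref{eq:trivial}.
Let $k\ge2$, and assume that $\eta_{k-1}(q)=0$, where $q=p_{k-1}$.

The function $\eta=\eta_k$ is finite and convex.
On $(2,\infty)$ it is therefore locally Lipschitz, and differentiable outside a countable set.
Let $r>q$ be a point of differentiability.
The two sides of \eqref{eq:key} agree at $\tau=0$, so we may compare their right derivatives there:
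\[
2k\,\eta'(r)\le(r-q)\,\eta'(r)-\eta(r).
\]
Since $q+2k=p_k$, this says that
\[
0\le\eta(r)\le(r-p_k)\,\eta'(r).
\]
Let $r\to p_k$ through points of differentiability.
The derivative stays bounded, and we conclude that $\eta(p_k)=0$.
\end{proof}

\begin{remark}
The true value of the decoupling exponent is $\eta(r)=\max(0,r-p_k)/2$; see \cite{BDG}.
For this function, equality holds in \eqref{eq:ode} at every $r\ne p_k$, and in \eqref{eq:key} for all $r\ge p_k$ and $0<\tau<1$.
\end{remark}

\end{document}
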